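\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{Unimodality and asymptotics of the $f$-vectors of Gelfand-Cetlin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lee-Yang theorem for face numbers: there is a fixed neighborhood of the positive real axis in which the $f$-polynomial of no Gelfand-Cetlin polytope vanishes. We deduce that, with at most finitely many exceptions, the $f$-vectors of Gelfand-Cetlin polytopes are unimodal. They are also asymptotically Gaussian, and log-concave outside an initial segment of relative length $o(1)$. The same holds for all acyclic flow polytopes with one sink. For complete flags we obtain an asymptotic formula for the face numbers, and we show that the number of vertices is $(1.38135\ldots)^{\binom n2}e^{O(n\log n)}$, where the base is the growth constant of lozenge tilings.
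\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $\kk=(k_1,\dots,k_s)$ be a sequence of positive integers with sum $n$, and let $\lambda_1\ge\dots\ge\lambda_n$ be real numbers whose distinct values occur, in this order, $k_1,\dots,k_s$ times. The \emph{Gelfand-Cetlin polytope}, or \emph{GC-polytope}, $\PP_\lambda$ is the set of real arrays $(x_{i,j})_{i,j\ge1,\ i+j\le n}$ with
\[
x_{i,j+1}\ge x_{i,j}\ge x_{i+1,j},\qquad\text{where } x_{i,n+1-i}:=\lambda_i .
\]
Its dimension is $d=\sum_{i<j}k_ik_j$, and its face lattice depends only on $\kk$. For a polytope of dimension $d$ we denote by $f_j$ the number of $j$-dimensional faces, and by $\FF(t)=\sum_{j=0}^d f_jt^j$ the \emph{$f$-polynomial}. We write $f_j(\kk)$ and $\FF_\kk$ for $\PP_\lambda$, and $f_j(n)$ and $\FF_n$ in the case $\kk=(1,\dots,1)$ of complete flags. Geometrically, $f_j(\kk)$ counts the $j$-dimensional torus orbits in the Gelfand-Cetlin toric degeneration of a partial flag variety.

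Gusev, Kiritchenko, and Timorin \cite{GKT} found a differential equation for the generating function of the numbers $f_0(\kk)$, and computed these numbers for $s\le3$. An, Cho, and Kim \cite{ACK} described all faces by ladder diagrams and extended the equation to the whole $f$-vector. Melikhova \cite{Me} obtained explicit formulas for some families with $s\le 3$. These works determine the face numbers recursively. To our knowledge, neither the size nor the shape of the $f$-vector was known in general.

This paper addresses both questions. We locate the complex zeros of $\FF_\kk$, and derive from this the unimodality of the $f$-vector in large dimension and its asymptotic behavior.

\subsection{Ladder diagrams and flow polytopes}
Our results on zeros and unimodality hold for a wider class of polytopes. Let $H$ be a finite acyclic directed graph, possibly with multiple edges, and let $o$ be a vertex with no outgoing edge. Choose $\nu_v\ge0$ for each vertex $v\ne o$. In this paper a \emph{flow polytope} is a nonempty set of the form
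\[
\Big\{x\in\R_{\ge0}^{E(H)} ~\Big|~ \sum_{e\text{ leaves }v}x_e-\sum_{e\text{ enters }v}x_e=\nu_v\text{ for all }v\neq o\Big\}.
\]
Examples are the GC-polytopes \cite{LMS}, the order polytopes of strongly planar posets \cite{MMS}, and the Chan-Robbins-Yuen and Tesler polytopes, for whose $f$-vectors see \cite{Du}. We count faces in the following model.

\begin{definition}\label{def_network}
A \emph{network} is a finite acyclic directed graph $G=(V\sqcup\{o\},E)$ in which no edge leaves the \emph{sink} $o$ and at least two edges leave every $v\in V$.
\begin{enumerate}
\item A \emph{source} is a vertex of $V$ with no incoming edge.
\item Given $X\subset E$, a vertex $v\in V$ is \emph{active} if it is a source or some edge of $X$ enters it.
\item $X$ is a \emph{face} if the active vertices are exactly those with an outgoing edge in $X$. Its \emph{dimension} is $\dim X=\sum_{v\text{ active}}(\out_X(v)-1)$, where $\out_X(v)$ is the number of edges of $X$ leaving $v$.
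\end{enumerate}
We put $\FF_G(t)=\sum_X t^{\dim X}$, summed over faces, and $d=\dim E=|E|-|V|$. Note that $|V|\le d$ and $|E|\le 2d$.
\end{definition}

\begin{example}\label{ex_ladder}
Put $n_i=k_1+\dots+k_i$ and
\[
\Lambda_\kk=\{(x,y)\in\Z_{\ge1}^2 \mid x\le n_i\text{ and }y\le n-n_i\text{ for some }i\}.
\]
Draw edges from each $(x,y)\in\Lambda_\kk$ west to $(x-1,y)$ and south to $(x,y-1)$, and identify all points of the two axes with $o$. The resulting network $G_\kk$ is the ladder diagram with its axes contracted and its edges reversed. By the main structure theorem of \cite{ACK}, the faces of $\PP_\lambda$ correspond to the unions of monotone paths from the origin that reach all the points $(n_i,n-n_i)$, and the dimension of a face is the first Betti number of the union. Hence $\FF_\kk=\FF_{G_\kk}$ and $d=|\Lambda_\kk|$. For complete flags we write $G_n$ and $\Lambda_n=\{x,y\ge1,\ x+y\le n\}$.
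\end{example}

\subsection{Zeros and unimodality}
The polynomial $\FF_3(t)=(t+1)(t+2)(t+3)+1$ has two non-real zeros, so the usual route to unimodality through real-rootedness is closed. Our first theorem is a substitute.

\begin{theorem}\label{thm_zeros}
There is an open set $\Omega\subset\C$, containing the positive real axis and the region $|1+t|>8$, such that $\FF(t)\neq0$ for every flow polytope and every $t\in\Omega$.
\end{theorem}

The $f$-vector of a convex polytope can fail to be unimodal, even for simplicial polytopes \cite{Bj}. The main theorem shows that this does not happen for large flow polytopes.

\begin{theorem}\label{thm_unimodal}
The following statements hold for all flow polytopes, and in particular for all GC-polytopes. Here $d$ is the dimension.
\begin{enumerate}
\item There is an absolute constant $d_0$ such that $(f_0,\dots,f_d)$ is unimodal whenever $d\ge d_0$. Only finitely many $f$-vectors occur with $d<d_0$.
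\item For every $\varepsilon>0$ there is $d_1(\varepsilon)$ such that $f_j^2>f_{j-1}f_{j+1}$ whenever $d\ge d_1(\varepsilon)$ and $\varepsilon d\le j<d$.
\item Let $\mu$ and $\sigma^2$ be the mean and variance of the dimension of a uniformly random nonempty face. For $d\ge d_0$, the ratio $\sigma^2/d$ lies between two positive absolute constants, and
\[
\frac{f_j}{f_0+\dots+f_d}=\frac{1}{\sqrt{2\pi}\,\sigma}\,e^{-(j-\mu)^2/2\sigma^2}+O(1/d)
\]
for all $j$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

\subsection{Asymptotics of $f$-vectors}
For GC-polytopes we can also describe the size of the face numbers.

\begin{theorem}\label{thm_asymptotics}
There are real-analytic functions $p,p_1,p_0$ on $(0,\infty)$ and $h,h_1,K$ on $(0,1)$, with $K>0$, $h''<0$ and $h(\xi)=\inf_{t>0}(p(t)-\xi\log t)$, such that the following hold.
\begin{enumerate}
\item For $t$ in a compact subset of $(0,\infty)$ we have, with some $c>0$,
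\[
\log\FF_n(t)=\binom n2p(t)+n\,p_1(t)+p_0(t)+O(e^{-cn}).
\]
\item Uniformly for $\xi=j/\binom n2$ in a compact subset of $(0,1)$,
\[
f_j(n)=\big(1+O(1/n)\big)\,\frac{K(\xi)}{n}\,\exp\Big(\binom n2h(\xi)+n\,h_1(\xi)\Big).
\]
\item If $\kk$ and $j$ vary so that $n-\max_ik_i\to\infty$ and $j/d\to\xi\in(0,1)$, then $\frac1d\log f_j(\kk)\to h(\xi)$.
\end{enumerate}
\end{theorem}

Thus a single function $h$ governs all partial flags that stay far from projective space. The functions $p,p_1,p_0$ are given by the exponentially convergent series \eqref{eq_p} below.

\begin{example}
The total numbers of nonempty faces $\FF_n(1)$ are $1,3,25,567,34833$ for $n=1,\dots,5$. By (1), the ratios $\FF_{n+1}(1)\FF_{n-1}(1)/\FF_n(1)^2$ tend to $e^{p(1)}$ exponentially fast. The first three are approximately $2.778$, $2.722$, $2.709$.
\end{example}

\subsection{The number of vertices}
The numbers $f_0(n)=1,2,7,40,358,4884,\dots$ form the sequence A130715 of \cite{OEIS}. Theorem \ref{thm_asymptotics} does not apply to them, since $0\notin\Omega$. Their growth rate can nevertheless be found in closed form. Put
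\[
\kappa=\frac1\pi\int_0^{2\pi/3}\log\big(2\cos\tfrac\theta2\big)\,d\theta=0.32306\ldots,\qquad e^\kappa=1.38135\ldots.
\]
This is the entropy of lozenge tilings of the plane \cite{Wa}. It is also the Mahler measure of $1+x+y$, and equals $\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)$ by \cite{Sm}.

\begin{theorem}\label{thm_vertices}
Let $d=\binom n2$. Then
\[
2^{1-n}e^{\kappa d}\le f_0(n)\le e^{\kappa d+O(n\log n)}.
\]
The function $h$ extends continuously to $[0,1]$ with $h(0)=\kappa$ and $h(1)=0$, and $\log f_j(n)=d\,h(j/d)+o(d)$ uniformly for $0\le j\le d$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_zeros} is modeled on the theorem of Lee and Yang \cite{LY}, and its proof uses the contraction of Asano \cite{As} and Ruelle \cite{Ru}. That method has been applied to subgraphs with conditions on the degrees; see \cite{LPRS,GLLZ}. Our condition ties the incoming edges of a vertex to the outgoing ones, and the new point is a pair of regions compatible with both merging and branching. The passage from zeros to local limit theorems follows \cite{LPRS,JPSS}, and the use of conditionally independent variables goes back to \cite{DT}. The continuation of a local expansion through a zero-free region is in the spirit of \cite{Ba}.
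\end{remark}

\begin{remark}
We do not compute $d_0$, and we know of no exception to unimodality. Log-concavity for $j<\varepsilon d$ is not proved here, and we do not have a closed form for $p$.
\end{remark}

Theorem \ref{thm_zeros} is proved in Section \ref{sec_zeros}, and Theorem \ref{thm_unimodal} in Section \ref{sec_unimodal}. Sections \ref{sec_asymptotics} and \ref{sec_vertices} contain the proofs of Theorems \ref{thm_asymptotics} and \ref{thm_vertices}. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on a given compact set or on $\varepsilon$, but never on the network.

\section{Zeros of $f$-polynomials}\label{sec_zeros}

We first pass from polytopes to networks. The description of faces by supports is that of Hille \cite{Hi}.

\begin{lemma}\label{lem_reduce}
The faces of a network, ordered by inclusion, form the poset of nonempty faces of a flow polytope, with the same dimensions. Every flow polytope has the same $f$-polynomial as some network.
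\end{lemma}

\begin{proof}
The nonempty faces of a flow polytope correspond to the supports $X$ of its points. At a vertex $v\ne o$, a support has an outgoing edge if and only if it has an incoming edge or $\nu_v>0$. Conversely, let $X$ have this property. A flow with support $X$ is specified by the positive proportions in which each vertex with an outgoing edge in $X$ divides its flow, and these can be chosen freely. So $X$ is a support, and its face has dimension $\sum(\out_X(v)-1)$, summed over those vertices. Taking $\nu_v=1$ at the sources of a network and $\nu_v=0$ elsewhere gives the first claim.

For the second, delete the edges that lie in no support, and then the isolated vertices other than $o$. Redirect to $o$ every edge entering a vertex with $\nu_v>0$. This does not change the family of supports, and the vertices with $\nu_v>0$ are now the sources. Suppose that some $v$ has only one outgoing edge, with head $w$. If $v$ is not a source, delete $v$ and redirect its incoming edges to $w$. If $v$ is a source, delete $v$ and redirect the other edges entering $w$ to $o$, so that $w$ becomes a source unless $w=o$. Both moves preserve $\sum_Xt^{\dim X}$, and repeating them yields a network.
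\end{proof}

Let $\Omega$ be the set of $t\in\C$ for which there is a real $r>1$ such that, with $q=1+t$,
\begin{align}
&|q+z|>r\,|1+z|\quad\text{for all }|z|\le r,\label{eq_a}\\
&\sup_{|z|\ge r^2}\frac{|q+z|}{|1+z|}<r^2.\label{eq_b}
\end{align}

\begin{lemma}\label{lem_omega}
The set $\Omega$ is open, and it contains all $t>0$ and all $t$ with $|1+t|>8$.
\end{lemma}

\begin{proof}
For fixed $r$, both conditions are open in $q$. For real $q>1$ we have
\[
|q+z|^2-q\,|1+z|^2=(q-1)(q-|z|^2),
\]
so any $r$ with $q^{1/4}<r<q^{1/2}$ works. For complex $q$, the triangle inequality gives \eqref{eq_a} when $|q|>r^2+2r$, and gives \eqref{eq_b} when $|q|<r^4-2r^2$. If $|q|>8$, let $r_0>2$ solve $r_0^2+2r_0=|q|$. Then
\[
r_0^4-2r_0^2-|q|=r_0(r_0-2)(r_0+1)^2>0,
\]
so any $r$ slightly smaller than $r_0$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_zeros}]
Let $G$ be a network, let $t\in\Omega$, and take $r$ as in \eqref{eq_a} and \eqref{eq_b}. For $\rho>1$ put
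\[
\mathcal C_\rho=\{(a,b)\in\C^2 \mid |a+tb|>\rho\,|a|\}.
\]
Note that $b\neq0$ on $\mathcal C_\rho$. List $V$ as $v_1,\dots,v_N$ so that all edges point forward. Let $E_l$ be the set of edges with tail in $\{v_1,\dots,v_l\}$, and let $B_l\subset E_l$ consist of those whose head is not in this set. Attach a pair of variables $(a_e,b_e)$ to each edge and define
\[
P_l=\sum_X t^{\dim X}\prod_{e\in B_l\setminus X}a_e\prod_{e\in B_l\cap X}b_e .
\]
Here $X$ runs over the subsets of $E_l$ satisfying the face condition at $v_1,\dots,v_l$, and $\dim X$ is computed at these vertices only. We claim that $P_l\ne0$ whenever all pairs $(a_e,b_e)$ lie in $\mathcal C_r$. This proves the theorem, because $(1,1)\in\mathcal C_r$ by \eqref{eq_a}, and $P_N=\FF_G(t)$ when all pairs equal $(1,1)$.

We have $P_0=1$. Assume the claim for $l$. Let $O$ be the set of edges leaving $v=v_{l+1}$, and fix values in $\mathcal C_r$ for the pairs indexed by $B_{l+1}$. Put
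\[
a=\prod_{e\in O}a_e,\qquad b=\sum_{\emptyset\ne S\subset O}t^{|S|-1}\prod_{e\in O\setminus S}a_e\prod_{e\in S}b_e .
\]
Then $a+tb=\prod_{e\in O}(a_e+tb_e)$. Since $|O|\ge2$, it follows that $(a,b)\in\mathcal C_{r^2}$. If $v$ is a source, then $P_{l+1}=bP_l\ne0$.

Otherwise $v$ has $m\ge1$ incoming edges. Regard $P_l$ as a multilinear form $Q$ in their $m$ pairs of variables. Let $Q_0$ be its value when all these pairs are $(1,0)$, and $Q_1$ its value when all are $(1,1)$. Then $Q_0$ collects the terms in which $v$ is inactive, and $Q_1-Q_0$ those in which $v$ is active. Therefore
\[
P_{l+1}=aQ_0+b(Q_1-Q_0).
\]
If $m=1$, this is $Q(a,b)$, which is nonzero since $\mathcal C_{r^2}\subset\mathcal C_r$.

Let $m\ge2$. The polynomial $z\mapsto Q((1+z,1),\dots,(1+z,1))$ has degree at most $m$ and constant term $Q_1$, and its coefficient of $z^m$ is $Q_0$. By \eqref{eq_a} and the induction hypothesis, it has no zero with $|z|\le r$. Hence $Q_1\ne0$, and taking the product of the zeros when $Q_0\neq0$ shows that $|Q_1|\ge r^m|Q_0|\ge r^2|Q_0|$. Now write $a/b=1+z$. The condition $(a,b)\in\mathcal C_{r^2}$ reads $|q+z|>r^2|1+z|$, so $|z|<r^2$ by \eqref{eq_b}. Thus $P_{l+1}=b\,(Q_1+zQ_0)\ne0$.
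\end{proof}

\begin{remark}
For $\kk=(1,n-1)$ the polytope is a simplex and $\FF_\kk(t)=((1+t)^n-1)/t$. The zeros of these polynomials accumulate at $0$, so no neighborhood of $0$ can be added to $\Omega$.
\end{remark}

It is convenient to use the variable $u=1/t$. By Lemma \ref{lem_omega} there is a continuous function $\eta>0$ on $(0,\infty)$ such that $1/u\in\Omega$ for all nonzero $u$ in
\[
U=\{|u|<1/9\}\cup\{x+\ii y \mid x>0,\ |y|<\eta(x)\}.
\]
The domain $U$ is simply connected, since it retracts vertically onto an interval. Put $R_G(u)=u^d\,\FF_G(1/u)$, so that $R_G(0)=1$.

\begin{corollary}\label{cor_log}
There is a holomorphic logarithm $L_G$ of $R_G$ on $U$ with $L_G(0)=0$. On each compact subset of $U$, the function $L_G$ and each of its derivatives are $O(d)$, uniformly in $G$.
\end{corollary}

\begin{proof}
The $d$ zeros $u_1,\dots,u_d$ of $R_G$ lie outside $U$. So $L_G'(u)=\sum_i1/(u-u_i)$ and its derivatives are $O(d)$ on compact sets. Integrating from $0$ bounds $L_G$.
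\end{proof}

\section{Unimodality and log-concavity}\label{sec_unimodal}

Fix a network $G$ of dimension $d\ge1$. For $t>0$, choose a random face $X$ with probability $t^{\dim X}/\FF_G(t)$. Let $\mu(t)$ and $\sigma^2(t)$ be the mean and variance of $\dim X$. Thus $\mu=t\frac{d}{dt}\log\FF_G$ and $\sigma^2=t\mu'$, and $\mu$ increases from $0$ to $d$.

\subsection{Elementary bounds}

\begin{lemma}\label{lem_elementary}
We have $(d-j)f_j\le2(j+1)f_{j+1}$ for $0\le j<d$. Moreover, with $\mu=\mu(t)$,
\begin{equation}\label{eq_range}
4^{-d/\mu}\le t\le\frac{2\mu}{d-\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X\subsetneq Y$ be faces, and take $e\in Y\setminus X$ whose tail $v$ is as early as possible in a topological order. Then $v$ is active in $X$, so $\out_Y(v)\ge2$. If $X$ is a facet of $Y$, then $X$ is the union of all faces contained in $Y\setminus\{e\}$, so $e$ determines $X$. Hence $Y$ has at most $\sum_{\out_Y(v)\ge2}\out_Y(v)\le2\dim Y$ facets. On the other hand, every $j$-face of a $d$-polytope lies in at least $d-j$ faces of dimension $j+1$. Double counting gives the first claim.

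Multiplying it by $t^{j+1}$ and summing gives $t(d-\mu)\le2\mu$. Finally, Jensen's inequality gives $t^{-\mu}\le\FF_G(1)/\FF_G(t)\le2^{|E|}\le4^d$.
\end{proof}

Let $X$ be a face and $e\notin X$. Extend $e$ backward until reaching an active vertex, and forward until reaching an active vertex or $o$. We obtain a directed path through $e$, disjoint from $X$ as a set of edges, whose inner vertices are inactive. Fix one such path for each pair $(X,e)$ and call it an \emph{ear}. Let $X^e$ be the union of $X$ and the ear.

\begin{lemma}\label{lem_ear}
The set $X^e$ is a face of dimension $\dim X+1$, and $X$ is determined by $X^e$ and $e$.
\end{lemma}

\begin{proof}
The first vertex of the ear gains one outgoing edge. Each inner vertex is not a source, and has exactly one incoming and one outgoing edge in $X^e$. This gives the first claim. It also shows that a face inside $X^e$ which omits $e$ omits the whole ear. So $X$ is the largest face contained in $X^e\setminus\{e\}$.
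\end{proof}

\subsection{The characteristic function}
Theorem \ref{thm_zeros} controls $\FF_G(te^{\ii\theta})$ for small $\theta$. For the remaining $\theta$, we show that a typical face has many edges that can be switched on and off independently.

\begin{lemma}\label{lem_minor}
Let $I\subset(0,\infty)$ be compact. If $d$ is large in terms of $I$, then for $t\in I$ and $|\theta|\le\pi$,
\[
\sigma^2(t)\ge cd\qquad\text{and}\qquad|\FF_G(te^{\ii\theta})|\le2e^{-cd\theta^2}\,\FF_G(t).
\]
\end{lemma}

\begin{proof}
Call an edge \emph{regular} if its head is $o$ or has at least two incoming edges. There are at least $|E|-|V|=d$ regular edges. At each vertex of $V$, order the outgoing edges cyclically, and likewise the incoming edges. For a regular edge $e$, let $e'$ be the next edge with the same tail. Let $e''$ be the next edge with the same head, except that $e''=e'$ if the head is $o$. Put $T_e=\{e,e',e''\}$, and note that $e',e''\neq e$. Each edge lies in at most three of the sets $T_e$. A greedy choice therefore gives a set $M$ of $m\ge d/7$ regular edges whose sets $T_e$ are pairwise disjoint. For a face $X$, let $N(X)$ be the number of $e\in M$ with $T_e\subset X$.

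Adding an ear increases $N$ by at most $2$. Indeed, each edge of $T_e$ shares its tail or its head with another edge of $T_e$, while the inner vertices of the ear have just one incoming and one outgoing edge in the new face. So a newly completed $T_e$ contains the first or the last edge of the ear.

Choose $\delta\in(0,1)$ with $2^7(1+1/t)^3\delta\le e^{-1}$ on $I$, and put $l=\lfloor\delta m\rfloor$. Then $l\ge cd$ for large $d$. We claim that
\begin{equation}\label{eq_peierls}
\Pr[N(X)\le l]\le e^{-l}.
\end{equation}
Take a face $X$ with $N(X)\le l$ and an $l$-element subset $J\subset M$. Run through the edges of $\bigcup_{e\in J}T_e$ in a fixed order. Whenever the current edge is missing from the current face, add its ear. Let $S$ be the set of edges at which this happens, and let $Y$ be the final face. Then $\dim Y=\dim X+|S|$ and $N(Y)\le l+6l$. By Lemma \ref{lem_ear}, the triple $(Y,J,S)$ determines $X$. Given $Y$, there are at most $2^{7l}$ choices for $J$, since $T_e\subset Y$ for all $e\in J$. Given $J$, the set $S$ is a subset of a fixed set of size at most $3l$. Hence
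\[
\binom ml\sum_{N(X)\le l}t^{\dim X}\le2^{7l}(1+1/t)^{3l}\,\FF_G(t).
\]
Since $\binom ml\ge(m/l)^l\ge\delta^{-l}$, this proves \eqref{eq_peierls}.

Now let $M(X)=\{e\in M\mid e',e''\in X\}$. This set depends only on $X\setminus M$, and it has at least $N(X)$ elements. Adding or removing edges of $M(X)$ keeps $X$ a face with the same active vertices, and each added edge raises the dimension by one. So, conditionally on $M(X)$ and $X\setminus M(X)$, the variable $\dim X$ is a constant plus a binomial variable with $|M(X)|$ trials and success probability $t/(1+t)$. By \eqref{eq_peierls},
\[
\sigma^2(t)\ge(1-e^{-l})\frac{lt}{(1+t)^2},\qquad
\frac{|\FF_G(te^{\ii\theta})|}{\FF_G(t)}\le e^{-l}+\Big(1-\frac{2t(1-\cos\theta)}{(1+t)^2}\Big)^{l/2}.
\]
Both assertions follow.
\end{proof}

For a probability distribution $(\pp_m)$ on $\Z$ and $j\in\Z$, put $\psi(\theta)=\sum_m\pp_me^{\ii(m-j)\theta}$. Then
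\begin{equation}\label{eq_second}
2\pp_j-\pp_{j-1}-\pp_{j+1}=\frac1{2\pi}\int_{-\pi}^\pi(2-2\cos\theta)\,\psi(\theta)\,d\theta .
\end{equation}
If this is positive, then $\pp_j^2>\pp_{j-1}\pp_{j+1}$ by the inequality of arithmetic and geometric means.

\begin{lemma}\label{lem_local}
Let $I\subset(0,\infty)$ be compact, let $d$ be large in terms of $I$, and let $t\in I$. Then $cd\le\sigma^2\le Cd$, and for all $j$,
\begin{equation}\label{eq_local}
\frac{f_jt^j}{\FF_G(t)}=\frac1{\sqrt{2\pi}\,\sigma}e^{-(j-\mu)^2/2\sigma^2}+O(1/d),
\end{equation}
where $\mu=\mu(t)$ and $\sigma=\sigma(t)$. If $\mu(t)=j$, then $f_j^2>f_{j-1}f_{j+1}$.
\end{lemma}

\begin{proof}
Put $\psi(\theta)=e^{-\ii\mu\theta}\FF_G(te^{\ii\theta})/\FF_G(t)$. By Corollary \ref{cor_log}, we have $\sigma^2\le Cd$ and
\[
\log\psi(\theta)=-\sigma^2\theta^2/2+O(d|\theta|^3)\qquad(|\theta|\le\theta_0),
\]
where $\theta_0>0$ depends only on $I$. As $\sigma^2\ge cd$, we may shrink $\theta_0$ so that the error term is at most $\sigma^2\theta^2/4$. Using Lemma \ref{lem_minor} for $|\theta|\ge\theta_0$, we obtain
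\[
\psi(\theta)=e^{-\sigma^2\theta^2/2}+O\big(d|\theta|^3e^{-cd\theta^2}\big)\qquad(|\theta|\le\pi).
\]
The error term has integral $O(1/d)$, so Fourier inversion gives \eqref{eq_local}. If $\mu=j$, apply \eqref{eq_second} to $\pp_m=f_mt^m/\FF_G(t)$. The Gaussian term contributes at least $cd^{-3/2}$, and the error term contributes $O(d^{-2})$.
\end{proof}

In small codimension we compare with a Poisson distribution instead.

\begin{lemma}\label{lem_top}
There is an absolute constant $\varepsilon_0>0$ such that $f_j^2>f_{j-1}f_{j+1}$ whenever $1\le d-j\le\varepsilon_0d$.
\end{lemma}

\begin{proof}
Write $L=L_G$ and $\ell=d-j$. We have $L'(0)=f_{d-1}\ge d$, and $|L''(u)|\le C_0d$ for $|u|\le1/10$, where $C_0$ is absolute. If $\varepsilon_0$ is small, then $L'\ge d/2$ on $[0,2\varepsilon_0]$. So there is $r\in(0,2\ell/d]$ with $rL'(r)=\ell$. Consider the distribution $\pp_m=f_{d-m}r^m/R_G(r)$. Expanding $L$ to first order at $r$ gives
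\[
\sum_m\pp_me^{\ii(m-\ell)\theta}=\psi_0(\theta)\,e^{\gamma(\theta)},\qquad\psi_0(\theta)=\exp\big(\ell(e^{\ii\theta}-1-\ii\theta)\big),
\]
with $|\gamma(\theta)|\le\frac12C_0dr^2\theta^2\le2C_0\varepsilon_0\ell\theta^2$.

The function $\psi_0$ belongs to the Poisson distribution with mean $\ell$. Its contribution to \eqref{eq_second} is therefore $e^{-\ell}\ell^\ell/(\ell+1)!$, which is at least $c\ell^{-3/2}$ by Stirling's formula. Also $|\psi_0(\theta)|\le e^{-2\ell\theta^2/\pi^2}$ on $[-\pi,\pi]$. If $2C_0\varepsilon_0\le\pi^{-2}$, then
\[
|\psi_0(\theta)(e^{\gamma(\theta)}-1)|\le2C_0\varepsilon_0\,\ell\theta^2e^{-\ell\theta^2/\pi^2},
\]
which contributes at most $C\varepsilon_0\ell^{-3/2}$. Here $c$ and $C$ are absolute, so $2\pp_\ell>\pp_{\ell-1}+\pp_{\ell+1}$ for small $\varepsilon_0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_unimodal}]
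By Lemma \ref{lem_reduce} it suffices to treat networks. Part (3) is Lemma \ref{lem_local} with $t=1$.

For (2), Lemma \ref{lem_top} covers $j\ge(1-\varepsilon_0)d$. If $\varepsilon d\le j\le(1-\varepsilon_0)d$, choose $t$ with $\mu(t)=j$. By \eqref{eq_range}, $t$ lies in $[4^{-1/\varepsilon},2/\varepsilon_0]$, so Lemma \ref{lem_local} applies.

For (1), Lemma \ref{lem_elementary} gives $f_j<f_{j+1}$ when $3j<d-2$. By (2), the ratios $f_j/f_{j-1}$ decrease for $j\ge d/4$ once $d$ is large. The two ranges overlap, so the sequence is unimodal. Finally, a network with $d<d_0$ has fewer than $2d_0$ edges, and there are only finitely many such networks.
\end{proof}

\section{Asymptotic expansions for ladder diagrams}\label{sec_asymptotics}

In this section we expand $L_{G_\kk}$ at $u=0$, where its Taylor coefficients are sums of local terms. Corollary \ref{cor_log} then carries the result to every $t>0$.

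\subsection{Local expansion}
Regard the edges of $G_\kk$ as the westward and southward edges of $\Z^2$ whose tails lie in $\Lambda_\kk$. For a set $D$ of such edges, let $\chi(D)$ be the number of their tails, so that $\chi(D)\ge|D|/2$. Every vertex of $\Lambda_\kk$ has two outgoing edges. So if $E\setminus D$ is a face, its codimension is $\chi(D)$. For $S\subset E$ define formal power series
\[
R_S(u)=\sum_{\substack{D\subset S\\E\setminus D\text{ is a face}}}u^{\chi(D)},\qquad
\Phi_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\log R_{S'} .
\]
By M\"obius inversion, $L_{G_\kk}=\sum_{\emptyset\ne S\subset E}\Phi_S$.

\begin{lemma}\label{lem_cluster}
The series $\Phi_S$ vanishes at $u=0$ to order at least $|S|/2$. It is zero unless $S$ is connected as a subgraph of $\Z^2$.
\end{lemma}

\begin{proof}
Introduce a variable $y_e$ for each edge, and expand the logarithm of $\sum_Du^{\chi(D)}\prod_{e\in D}y_e$. Then $\Phi_S$ is the sum, at $y_e=1$, of the terms that involve exactly the variables indexed by $S$. Each such term comes from sets $D_1,\dots,D_m$ with union $S$, so its degree in $u$ is at least $|S|/2$.

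Suppose that $S=S_1\sqcup S_2$, where $S_1$ and $S_2$ are nonempty and have no common endpoint. The face condition at a vertex involves only the edges incident to it. Hence $R_{S'}=R_{S'\cap S_1}R_{S'\cap S_2}$ for all $S'\subset S$, and the alternating sum vanishes.
\end{proof}

In $G_n$, the set $E\setminus D$ is a face if and only if the following holds at every $v\in\Z^2$:
\begin{equation}\label{eq_bulk}
\text{both edges leaving $v$ lie in $D$}\iff\text{both edges entering $v$ lie in $D$}.
\end{equation}
Indeed, at a vertex of $\Lambda_n$ with $x+y<n$ this is the face condition. At a source the right side is false, so \eqref{eq_bulk} says that $E\setminus D$ has an outgoing edge there. Outside $\Lambda_n$ both sides are false. Consequently, for complete flags, $\Phi_S$ does not depend on $n$ and is invariant under translation of $S$. We denote this series by $\Phi^\infty_S$.

Define the \emph{width} of $S$ to be $w(S)=\max(x+y)-\min x-\min y$, where $(x,y)$ runs over the tails of edges of $S$. The tails of two adjacent edges differ by $0$, $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. So adding an adjacent edge raises the width by at most one, and $w(S)\le|S|-1$ for connected $S$. Let $\alpha_w$ be the sum of $\Phi_S^\infty$ over the finitely many translation classes of connected sets of width $w$. A set of width $w\le n$ has $\binom{n-w}2$ translates in $G_n$, and a wider set has none. Writing $L_n=L_{G_n}$, with $L_n=0$ for $n\le1$, we get
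\begin{equation}\label{eq_alpha}
L_n=\sum_{w=0}^n\binom{n-w}2\alpha_w,\qquad\text{and hence}\qquad\alpha_w=L_{w+2}-3L_{w+1}+3L_w-L_{w-1}.
\end{equation}
The second identity extends $\alpha_w$ holomorphically to $U$.

\begin{lemma}\label{lem_decay}
On each compact subset of $U$ we have $|\alpha_w|\le Ce^{-cw}$.
\end{lemma}

\begin{proof}
Let $\phi$ be a conformal map of $U$ onto the unit disk with $\phi(0)=0$. The compact set lies in $\{|\phi|\le r\}$ for some $r<1$. Fix $r'\in(r,1)$. By Corollary \ref{cor_log} and \eqref{eq_alpha}, we have $|\alpha_w|\le C(w+1)^2$ on $\{|\phi|\le r'\}$. By Lemma \ref{lem_cluster}, $\alpha_w$ vanishes at $0$ to order at least $w/2$. The Schwarz lemma now gives $|\alpha_w|\le C(w+1)^2(r/r')^{w/2}$ on $\{|\phi|\le r\}$.
\end{proof}

We can therefore define
\begin{equation}\label{eq_p}
p(t)=\log t+\sum_{w\ge0}\alpha_w(1/t),\quad
p_1(t)=-\sum_{w\ge0}w\,\alpha_w(1/t),\quad
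p_0(t)=\sum_{w\ge0}\binom{w+1}2\alpha_w(1/t).
\end{equation}

\subsection{Face numbers}

\begin{proof}[Proof of Theorem \ref{thm_asymptotics}]
Since $\binom{n-w}2=\binom n2-nw+\binom{w+1}2$, part (1) follows from \eqref{eq_alpha} and Lemma \ref{lem_decay}. The estimate holds in a complex neighborhood of each compact interval, so it may be differentiated.

In particular, for $G_n$ we have $\mu(t)/d\to tp'(t)$ and $\sigma^2(t)/d\to v(t):=t(tp'(t))'$. Lemma \ref{lem_minor} shows that $v>0$. By \eqref{eq_range}, $tp'(t)$ tends to $0$ as $t\to0$ and to $1$ as $t\to\infty$. So $t\mapsto tp'(t)$ has an analytic increasing inverse $\tau:(0,1)\to(0,\infty)$. The infimum defining $h(\xi)$ is attained at $t=\tau(\xi)$. Thus $h$ is analytic, $h'=-\log\tau$, and $h''<0$.

For (2), put $d=\binom n2$, $\xi=j/d$ and $\tau=\tau(\xi)$. By (1),
\[
\mu(\tau)=j+n\tau p_1'(\tau)+O(1),\qquad\sigma^2(\tau)=d\,v(\tau)+O(n).
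\]
Hence $(j-\mu)^2/2\sigma^2=(\tau p_1'(\tau))^2/v(\tau)+O(1/n)$, which is bounded. Applying \eqref{eq_local} at $t=\tau$ and substituting (1), we obtain (2) with
\[
h_1(\xi)=p_1(\tau),\qquad K(\xi)=\frac1{\sqrt{\pi v(\tau)}}\exp\Big(p_0(\tau)-\frac{(\tau p_1'(\tau))^2}{v(\tau)}\Big).
\]

For (3), note that $d\ge n(n-\max_ik_i)/2$, so $n/d\to0$. Fix $m\ge1$. By Lemma \ref{lem_cluster}, only connected sets $S$ with $|S|\le2m$ contribute to the coefficient of $u^m$ in $L_{G_\kk}$. Group these sets by their lexicographically first tail $z$. Suppose that all lattice points within graph distance $2m+1$ of $z$ lie in $\Lambda_\kk$. Then the face condition is \eqref{eq_bulk} at every vertex involved. The group of $z$ contains one member of each translation class, and so it contributes the coefficient of $u^m$ in $\sum_w\alpha_w$.

Since $\Lambda_\kk$ is a Young diagram inside an $n\times n$ square, there are only $O_m(n)$ other points $z$, and each contributes $O_m(1)$. So the Taylor coefficients of $L_{G_\kk}/d$ converge to those of $\sum_w\alpha_w$. By Corollary \ref{cor_log} and Montel's theorem, $L_{G_\kk}/d\to\sum_w\alpha_w$ locally uniformly on $U$.

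It follows that $\frac1d\log\FF_\kk(t)\to p(t)$ and $\mu(t)/d\to tp'(t)$ locally uniformly for $t>0$. The solution $t$ of $\mu(t)=j$ therefore tends to $\tau(\xi)$. For this $t$, formula \eqref{eq_local} gives
\[
\log f_j(\kk)=\log\FF_\kk(t)-j\log t+O(\log d)=d\,h(\xi)+o(d).\qedhere
\]
\end{proof}

\section{Vertices and lozenge tilings}\label{sec_vertices}

Throughout this section $G=G_n$ and $d=\binom n2$. A face of small dimension is close to a family of vertex-disjoint lattice paths, that is, to a lozenge tiling. We estimate the number of such families by the standard transfer matrices for nonintersecting paths.

For a matrix $N$, let $\bigwedge N$ be the direct sum of its exterior powers. Its entries are the minors of $N$. Its operator norm is $\prod\max(1,\varsigma)$, taken over the singular values $\varsigma$ of $N$. If $N$ is square, its spectral radius is $\prod\max(1,|\zeta|)$, taken over the eigenvalues $\zeta$ of $N$. We write $\log^+=\max(0,\log)$, so that $\kappa=\frac1\pi\int_0^\pi\log^+(2\cos\frac\theta2)\,d\theta$.

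\begin{lemma}\label{lem_upper}
If $z=2j+3n\le2d$, then $f_j(n)\le3^{n+2z}\,(2ed/z)^z\,e^{\kappa d}$.
\end{lemma}

\begin{proof}
Let $X$ be a face of dimension $j$. Exactly $j$ vertices have two outgoing edges in $X$. Counting the edges of $X$ by tails and by heads shows that at most $j+n-1$ vertices of $\Lambda_n$ have two incoming edges in $X$. Let $Z\subset X$ consist of the following edges:
\begin{itemize}
\item the westward outgoing edge at each vertex of the first kind,
\item the westward incoming edge at each vertex of the second kind, and
\item all edges of $X$ that enter $o$.
\end{itemize}
Then $|Z|\le z$, and $X\setminus Z$ is a family of vertex-disjoint paths in $\Lambda_n$, each with at least one edge. Let $A$ and $B$ be the sets of their first and last vertices. These consist of sources and endpoints of edges in $Z$. So there are at most $(2ed/z)^z3^{n+2z}$ possible triples $(Z,A,B)$. It remains to show that at most $e^{\kappa d}$ path families have given sets $A$ and $B$.

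For $1\le m\le n-1$, call the $m$ points of $\Lambda_n$ with $x+y=m+1$ the \emph{$m$-th level}, and index them by $x$. Let $I_m$ and $O_m$ be the sets of points on this level with an incoming and an outgoing edge of the family, respectively. Then $I_{n-1}=O_1=\emptyset$. Given $A$ and $B$, each of $I_m$ and $O_m$ determines the other. So the passage from $I_m$ to $O_m$ is described by a partial permutation matrix, which has norm at most $1$.

The edges from level $m$ to level $m-1$ form a bijection $O_m\to I_{m-1}$ sending each $x$ to $x$ or $x-1$. Such a bijection preserves order. The number of these bijections is thus the corresponding minor of the $(m-1)\times m$ matrix $N_m$ with ones on the diagonal and superdiagonal and zeros elsewhere. The tridiagonal matrix $N_mN_m^T$ has eigenvalues $4\cos^2(\pi i/2m)$ for $1\le i<m$. Since $\log^+(2\cos\frac\theta2)$ is nonincreasing on $[0,\pi]$,
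\[
\log\big\|\textstyle\bigwedge N_m\big\|=\displaystyle\sum_{i=1}^{m-1}\log^+\Big(2\cos\frac{\pi i}{2m}\Big)\le\kappa m .
\]
The number of families is an entry of a product of the matrices $\bigwedge N_m$, for $2\le m\le n-1$, and of partial permutation matrices. It is therefore at most $e^{\kappa d}$.
\end{proof}

For the lower bound we use Shearer's inequality \cite{CGFS}. Let $\omega$ be a random labeling of a finite set, and let $\mathcal A$ be a family of subsets that covers each element $d$ times. Then the Shannon entropies satisfy $d\,H(\omega)\le\sum_{A\in\mathcal A}H(\omega|_A)$.

\begin{lemma}\label{lem_lower}
We have $f_0(n)\ge2^{1-n}e^{\kappa d}$.
\end{lemma}

\begin{proof}
Label each lattice point \emph{west}, \emph{south} or \emph{empty}, and let each nonempty point emit the edge named by its label. Call a point \emph{balanced} if it is empty and receives no edge, or is nonempty and receives exactly one. A \emph{pattern} is a labeling of $\Lambda_n$ in which all points other than the sources are balanced. Let $W$ be the number of patterns.

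We first show that $W\ge e^{\kappa d}$. Let $T$ be the torus obtained from $\Z^2$ by reading $x$ modulo $M$ and $x+y$ modulo $M'$, where $M,M'>n+1$. Let $Z_T$ be the number of labelings of $T$ in which every point is balanced. Such a labeling restricts to a pattern on each translate of $\Lambda_n$. Applying Shearer's inequality to a uniformly random such labeling and the $MM'$ translates gives
\[
d\log Z_T\le MM'\log W.
\]
We have $Z_T=\operatorname{tr}\Theta^{M'}$, where $\Theta$ is the matrix, indexed by subsets of $\Z/M\Z$, that counts bijections sending each $x$ to $x$ or $x-1$. Let $\Pi$ be the cyclic shift matrix of size $M$. The entries of $\Theta$ are the permanents of the submatrices of $1+\Pi$, so they dominate the absolute values of the entries of $\bigwedge(1+\Pi)$. The spectral radius $\rho$ of $\Theta$ therefore satisfies
\[
\log\rho\ge\sum_{\zeta^M=1}\log^+|1+\zeta|=\kappa M+o(M).
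\]
As $\Theta$ is nonnegative, $\limsup_{M'}\frac1{M'}\log Z_T=\log\rho$. Letting $M'\to\infty$ and then $M\to\infty$ gives $W\ge e^{\kappa d}$.

A pattern consists of paths that run from some set $J$ of sources to $o$. For each remaining source in turn, add the southward path that starts there and stops when it first meets an earlier path or $o$. The result is a face in which no vertex has two outgoing edges, hence a face of dimension $0$. The pattern is recovered from this face and $J$, by following the edges that start from $J$. There are $2^{n-1}$ choices for $J$, so $W\le2^{n-1}f_0(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_vertices}]
The bounds on $f_0(n)$ follow from Lemma \ref{lem_lower} and from Lemma \ref{lem_upper} with $j=0$.

Since $\FF_n(t)\ge f_0(n)$, we have $p(t)\ge\kappa$ for all $t>0$. Fix a small $\delta>0$. By Lemma \ref{lem_upper}, for $j\le\delta d$ we have
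\[
\log f_j(n)\le\big(\kappa+O(\delta\log(1/\delta))+o(1)\big)d.
\]
If $t\le4^{-1/\delta}$, the terms with $j>\delta d$ contribute at most $4^dt^{\delta d}\le1$ to $\FF_n(t)$. So $p(t)\le\kappa+O(\delta\log(1/\delta))$ for such $t$, and thus $\inf_tp(t)=\kappa$. Also $p(t)-\log t$ is nonnegative because $\FF_n(t)\ge t^d$, and it tends to $0$ as $t\to\infty$ by \eqref{eq_p}. The formula $h(\xi)=\inf_t(p(t)-\xi\log t)$ therefore gives $h(0)=\kappa$ and $h(1)=0$. This function is concave and upper semicontinuous on $[0,1]$, hence continuous.

It remains to prove that $\frac1d\log f_j(n)\to h(\xi)$ whenever $j/d\to\xi\in[0,1]$; uniformity then follows by compactness. For $0<\xi<1$ this is Theorem \ref{thm_asymptotics}. For every $\xi$, the inequality $f_j(n)\le\FF_n(t)t^{-j}$ gives $\limsup\frac1d\log f_j(n)\le h(\xi)$. For $\xi=1$ the matching lower bound is $f_j(n)\ge1$. For $\xi=0$ it follows from Lemma \ref{lem_lower}, since $f_j(n)\ge f_0(n)$ by Lemma \ref{lem_elementary}.
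\end{proof}

\begin{remark}
In contrast with Theorem \ref{thm_asymptotics}(3), the growth rate of the number of vertices depends on $\kk$. For instance $f_0((m,m))=\binom{2m}m=e^{o(d)}$, although $\frac1d\log f_j((m,m))$ is close to $\kappa$ when $j/d$ is a small positive constant and $m$ is large.
\end{remark}

\end{document}
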